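\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\done}{\hfill {\footnotesize $\blacksquare$}}

\title{Symplectic $m$-ovoids and elliptic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $p$ prime and $m\le cp^{1/8}$, where $c>0$ is an absolute constant, we classify the $m$-ovoids of the
symplectic quadrangle $W(p)$: they are disjoint unions of polar pairs of elliptic quadrics, and they exist
exactly when $m$ is even. This follows from an extension of the theorem of Barlotti and Panella to all
two-intersection sets of negative Latin square type in the same range.
\end{abstract}

Let $V$ be a four-dimensional vector space over $GF(q)$ with a non-degenerate alternating form $(x,y)$, and
let $PG(3,q)$ be its projective space. We write $x^{\perp}$ for the plane of points orthogonal to the point
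$x$. The points and the totally isotropic lines form the generalised quadrangle $W(q)$. An {\em $m$-ovoid} of
$W(q)$ is a set of points which has exactly $m$ points on each totally isotropic line. Its complement is a
$(q+1-m)$-ovoid.

An $m$-ovoid has $m(q^2+1)$ points. The plane $x^{\perp}$ is the union of the $q+1$ totally isotropic lines
through $x$, so it contains $m(q+1)-q$ of these points if $x$ belongs to the $m$-ovoid, and $m(q+1)$ if it does
not. Let us forget the form and call a set $\M$ of $m(q^2+1)$ points an {\em elliptic $m$-set} if every plane
meets it in $m(q+1)-q$ or $m(q+1)$ points. These are the sets which give two-weight codes and strongly regular
graphs of negative Latin square type, see \cite{CK86}. An elliptic quadric is an elliptic $1$-set.

Let $\M^*$ be the set of planes meeting $\M$ in $m(q+1)-q$ points. Summing $|\M\cap\pi|$ over all planes
$\pi$ gives $|\M^*|=m(q^2+1)$. Summing over the planes through a point $x$ gives
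\begin{equation}\label{point}
|\{\pi\in\M^* \ | \ x\in\pi\}|=
\begin{cases} m(q+1)-q & \text{if } x\in\M,\\ m(q+1) & \text{if } x\notin\M,\end{cases}
\end{equation}
and summing over the planes through a line $l$ gives
\begin{equation}\label{line}
|\M\cap l|+|\{\pi\in\M^* \ | \ l\subset\pi\}|=2m.
\end{equation}

Now suppose that $q=p$ is prime, and fix a vector in $GF(p)^4$ for each point. The number of points of $\M$
off any plane is divisible by $p$. Hence the polynomial
$$\sum_{x\in\M}(a_0x_0+a_1x_1+a_2x_2+a_3x_3)^{p-1}$$
vanishes for all $a\in GF(p)^4$. It has degree less than $p$, so it is the zero polynomial, and none of the
multinomial coefficients in its expansion is divisible by $p$. We collect these facts for later use.

\begin{theorem}\label{basic}
Let $\M$ be an elliptic $m$-set of $PG(3,p)$, $p$ prime. Then $\M^*$ is an elliptic $m$-set of the dual space,
$\M^{**}=\M$, no line contains more than $2m$ points of $\M$, and
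$$\sum_{x\in\M}F(x)=0$$
for every form $F$ of degree $p-1$. \done
\end{theorem}

Bamberg, Law and Penttila \cite[Question 9.3(a)]{BLP09} asked for which $m$ there is an $m$-ovoid of $W(q)$.
Table~\ref{known} shows what is known. The question has been answered for $q$ even, and recently by Zou
\cite{Zou26} for $q\equiv 3 \pmod 4$, where a binary code excludes every odd $m$. When $q\equiv 1\pmod 4$ odd
values do occur. Indeed for $q=5$ and $q=9$ every $m$ with $1<m<q$ occurs, and to our knowledge no such $m$
has been excluded for any $q\equiv 1\pmod 4$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$q$ & $m$ & existence & reference\\
\hline
even & $1\le m\le q$ & yes & \cite{CCEM08}\\
\hline
odd & $1$ & no & \cite[3.4.1]{PT84}\\
odd & even & yes & \cite{BLP09}\\
odd & $(q+1)/2$ & yes & \cite{BLP09,CCEM08}\\
$3 \bmod 4$ & odd & no & \cite{Zou26}\\
$9$, $13$, $17$ & $(q-3)/2$ & yes & \cite{Zou26}\\
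\hline
\end{tabular}
\end{center}
\caption{Earlier results on $m$-ovoids of $W(q)$, up to complements}\label{known}
\end{table}

We shall answer the question for each fixed $m$ and all large primes, and more generally for $q=p$ and
$m\le cp^{1/8}$, by finding all the $m$-ovoids (Theorem~\ref{movoids}). In particular, whereas $W(5)$ and $W(9)$
have $3$-ovoids, $W(p)$ has one for only finitely many primes $p$. The alternating form plays almost no part.
Barlotti \cite{Barlotti55} and Panella \cite{Panella55} proved that for $q$ odd an elliptic $1$-set is an
elliptic quadric, and our main result (Theorem~\ref{main}) is that in the above range an elliptic $m$-set is a
union of $m$ of them. Intersection numbers modulo $p$ were used in a related way by Ball, Govaerts and Storme
\cite{BGS06}, who showed that the ovoids of $Q(4,p)$ are elliptic quadrics.

From now on $K$ is an algebraic closure of $GF(p)$, and {\em rational} means defined over $GF(p)$. A
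{\em relation of degree $k$} is a function $w$ from the points of $PG(3,p)$ to $GF(p)$ such that
$\sum_x w(x)F(x)=0$ for all forms $F$ of degree $k$. By Theorem~\ref{basic} the characteristic function
$1_{\M}$ is a relation of degree $p-1$. If $w$ is a relation of degree $k$ and $G$ is a rational form of degree
$j\le k$, then $wG$ is a relation of degree $k-j$.

Our first aim is to show that a relation whose degree is close to $p$ cannot be supported on a curve cut out by
surfaces of low degree, unless it has many points on a line. The duality argument in the next lemma is that
of the curve embedding theorem of Catanese, Franciosi, Hulek and Reid \cite{CFHR99}.

\begin{lemma}\label{duality}
Let $Z\subset PG(3,K)$ be the scheme defined by two coprime forms of degrees $a$ and $b$. Put $e=a+b-3$ and let
$k\ge 2e$. Suppose that a finite set $\Gamma$ of points of $Z$ does not impose independent conditions on forms
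of degree $k$. Then $Z$ contains an irreducible curve $C$, of degree $\delta$ and geometric genus $g$, with
$$|\Gamma\cap C|\ge (k-2e)\delta \qquad\text{and}\qquad g-1\le e\delta.$$
\end{lemma}

{\it Proof.}
Since $Z$ is a complete intersection it is Cohen--Macaulay, its dualising sheaf is $\cO_Z(e-1)$, and every
section of $\cO_Z(j)$ comes from a form of degree $j$. Thus $H^0(\cO_Z(-1))=0$, and by duality
$H^1(\cO_Z(e))=0$. Therefore every closed subscheme $B$ of $Z$ has $H^1(\cO_B(e))=0$, and so
\begin{equation}\label{chi}
\chi(\cO_B(e))\ge 0.
\end{equation}
For a reduced irreducible curve $C\subseteq Z$ this gives $g-1\le-\chi(\cO_C)\le e\delta$.

Let ${\cal I}\subseteq\cO_Z$ be the ideal sheaf of $\Gamma$. By hypothesis $H^1({\cal I}(k))\ne0$, so Serre
duality provides a non-zero homomorphism ${\cal I}(k)\to\cO_Z(e-1)$. Write its image as ${\cal J}(e-1)$ and
its kernel as ${\cal N}(k)$, where ${\cal J}$ and ${\cal N}$ are ideal sheaves in $\cO_Z$. Since $Z$ has no
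embedded points, the support of ${\cal J}$ is a non-empty union of components of $Z$. The subscheme defined by
${\cal N}$ is supported on these components and on $\Gamma$. Removing its isolated points leaves a subscheme
$B$ with an exact sequence
$$0\to{\cal J}(e-1-k)\to\cO_B\to\cO_{\Gamma\cap B}\to0.$$
In particular $\chi({\cal J}(j))$ is a linear function of $j$ with slope $\deg B$. Moreover
$\chi({\cal J}(-1))\le0$, because ${\cal J}(-1)\subseteq\cO_Z(-1)$ has no non-zero sections. Now (\ref{chi})
gives
$$0\le|\Gamma\cap B|+\chi({\cal J}(2e-1-k))\le|\Gamma\cap B|-(k-2e)\deg B.$$
The degree of $B$ is at least the sum of the degrees of its reduced components, so one of these components is
the required curve. \done

The bound in the other direction comes from the method of St\"ohr and Voloch \cite{SV86}. The curves to which
it does not apply are the Frobenius non-classical ones, see \cite{HV90}, and here they are excluded by the
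degrees of the two surfaces.

\begin{lemma}\label{sv}
Let $C$ be an irreducible curve in $PG(3,K)$ of degree $\delta>1$ and geometric genus $g$, on which two coprime
forms of degree less than $p$ vanish. Then $C$ contains at most $g-1+(p+2)\delta/2$ rational points.
\end{lemma}

{\it Proof.}
After permuting coordinates, the generic point of $C$ is $X=(1,u_1,u_2,u_3)$, where $u_1$ is a separating
variable of $K(C)$. Let a dash denote differentiation with respect to $u_1$ and put
$X^{(p)}=(1,u_1^p,u_2^p,u_3^p)$.

Suppose that $X$, $X^{(p)}$ and $X'$ are linearly dependent. Then $X^{(p)}-X=\lambda X'$ with
$\lambda=u_1^p-u_1\ne0$, and differentiating gives $X''=0$. So at all but finitely many points $P$ of $C$ we
have
$$X\equiv X(P)+tX'(P)\pmod{t^p},$$
where $t=u_1-u_1(P)$. If $F$ is a form of degree less than $p$ which vanishes on $C$, then the polynomial
$F(X(P)+tX'(P))$ is divisible by $t^p$ and hence is zero. Thus the tangent line at $P$ lies on both surfaces.
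They have only finitely many lines in common, so $C$ is a line, a contradiction.

Hence some $3\times3$ minor of the matrix with rows $X$, $X^{(p)}$, $dX$ is non-zero. Multiplying $X$ by a
function $h$ multiplies this minor by $h^{p+2}$. It is therefore a regular section of $\omega\otimes\cO(p+2)$
on the normalisation of $C$, and has $2g-2+(p+2)\delta$ zeros. At a place above a rational point, with local
parameter $t$, scale $X$ so that it is regular and has a coordinate equal to $1$. Then
$X^{(p)}\equiv X-t\,dX/dt \pmod{t^2}$, so the minor has at least a double zero. \done

\begin{theorem}\label{curves}
Let $w$ be a non-zero relation of degree $k\le p-1$. Suppose that two coprime forms of degrees $a$ and $b$
vanish on the support of $w$, and that $3(a+b)\le k-p/2$. Then some line contains more than $p/2$ points of the
support.
\end{theorem}

{\it Proof.}
Apply Lemma~\ref{duality} to the support of $w$. If $C$ is not a line then Lemma~\ref{sv} gives
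$k-2e\le e+(p+2)/2$. This says $k\le3(a+b)+p/2-8$, contrary to hypothesis. So $C$ is a line, and it contains at
least $k-2e>p/2$ points of the support. \done

A relation without such a line must therefore be spread densely over surfaces.

\begin{lemma}\label{dense}
Let $w$ be a non-zero relation of degree $k$, where $7p/8\le k\le p-1$, whose support $\Gamma$ has at most $p/2$
points on any line. Let $F$ be a non-zero rational form of least degree $d$ vanishing on $\Gamma$, and suppose
that $d\le p/100$. Then $|\Gamma|\ge dp^2/250$, and each irreducible factor of $F$ over $GF(p)$ of degree $s$
vanishes on at least $sp^2/250$ points of $\Gamma$.
\end{lemma}

{\it Proof.}
By minimality $F$ is square-free. Write $F=F_1G$, where $F_1$ is irreducible of degree $s$. Again by minimality
$wG$ is a non-zero relation, of degree $k-d+s$. Its support $\Gamma_1$ consists of the points of $\Gamma$ at
which $F_1$ is the only irreducible factor to vanish. Put $b=\lfloor p/10\rfloor$. Then
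$$3(s+b)\le 33p/100\le k-d-p/2,$$
so by Theorem~\ref{curves} every rational form of degree $b$ vanishing on $\Gamma_1$ is a multiple of $F_1$.
Hence
$$|\Gamma_1|\ge\binom{b+3}{3}-\binom{b-s+3}{3}\ge\frac{s(b-s+2)^2}{2}\ge\frac{sp^2}{250}.$$
The sets $\Gamma_1$ belonging to different factors are disjoint, so $|\Gamma|\ge dp^2/250$. \done

The surfaces which arise from an elliptic $m$-set will turn out to have degree at most $500$. We use the
following standard principle for them. The varieties that we build from such surfaces range over finitely many
families defined over ${\mathbb Z}$, and dimension and absolute irreducibility are constructible conditions in
families \cite[\S9]{EGA}. A geometric assertion about them need therefore only be proved over ${\mathbb C}$. It
then holds over $K$ for all sufficiently large $p$, with ``general'' meaning outside a proper subvariety of
bounded degree. For example, if $S^{\vee}$ denotes the dual variety of $S$, the closure of the set of its tangent
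planes, then $S^{\vee\vee}=S$.

A variety of dimension $n$ and bounded degree has $O(p^n)$ rational points. If it is rational and absolutely
irreducible then by the Lang--Weil theorem \cite{LW54} it has $p^n+O(p^{n-1/2})$. All implied constants below
are absolute.

Call an absolutely irreducible surface {\em admissible} if it is a non-singular quadric or contains only finitely
many lines over the algebraic closure. Call a surface {\em good} if it is defined over $GF(p)$, is admissible,
has degree at most $500$ and is not a hyperbolic quadric. A good surface contains $O(1)$ rational lines.

\begin{lemma}\label{cover}
Let $p$ be sufficiently large and let $\M$ be an elliptic $m$-set with $1\le m\le p^{1/8}$. Then $\M$ lies in a
union of distinct good surfaces, whose degrees sum to at most $251m$ and each of which contains at least
$p^2/250$ points of $\M$.
\end{lemma}

{\it Proof.}
Some non-zero form of degree at most $(6|\M|)^{1/3}\le p/100$ vanishes on $\M$. So by Theorem~\ref{basic} we can
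apply Lemma~\ref{dense} to $1_{\M}$, and we find that $d\le 251m$. Let $S$ be the surface defined by a factor of
$F$ which is irreducible over $GF(p)$ and has degree $s$. It contains at least $sp^2/250$ points of $\M$, and we
have to show that it is good.

A plane contains at most $m(p+1)$ points of $\M$, so $s\ge2$. If $S$ were not absolutely irreducible then its
rational points would lie on the intersection of two conjugate components, and there would be at most
$s^2(p+1)<sp^2/250$ of them. By \cite[Theorem 5.2]{CM06}, an absolutely irreducible surface of degree $s$ in
$AG(3,p)$ has at most $p^2+s^2p^{3/2}+5s^{13/3}p$ points. There are at most $s(p+1)$ more at infinity. Since
$s\le251p^{1/8}$ the total is at most $2p^2$, and so $s\le500$.

Suppose that $S$ contains infinitely many lines and is not a non-singular quadric. The only doubly ruled surfaces
are planes and non-singular quadrics (see for example \cite[\S7]{Kollar15}), so outside a curve $\Sigma$ of
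bounded degree each point of $S$ lies on exactly one line of $S$. If the point is rational then so is the line.
Each such line has $p-O(1)$ rational points outside $\Sigma$, so there are $O(p)$ such lines. Each contains at
most $2m$ points of $\M$, and hence $|\M\cap S|=O(mp)$, a contradiction. Finally $S$ is not a hyperbolic quadric,
whose rational points lie on $p+1$ lines. \done

Lemma~\ref{cover} applies to $\M^*$ as well as to $\M$, and we now compare the two systems of surfaces. We show
that points of one surface and planes of another are incident about as often as random ones, unless the two
surfaces are dual to each other. Deducing this from a Lang--Weil count of paths is the approach of Tao's
algebraic regularity lemma \cite{Tao15}. The next two lemmas are stated over ${\mathbb C}$. For a point $x$, let
$H_x$ be the plane of the dual space consisting of the planes through $x$.

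\begin{lemma}\label{bertini}
Let $\phi$ be a morphism from an irreducible projective surface $Y$ onto a surface $T$ in the dual space. If $S$
is admissible and $S\ne T^{\vee}$, then $\phi^{-1}(H_x)$ is an irreducible curve for general $x\in S$.
\end{lemma}

{\it Proof.}
We may replace $Y$ by a non-singular model. The inverse image of every plane is connected
\cite[Theorem 3.3.3]{Lazarsfeld04}, so it is enough to show that the divisor $\phi^*H_x$ is non-singular.
By generic smoothness we can partition $Y$ into finitely many non-singular subvarieties, each of which is mapped
submersively by $\phi$ onto a non-singular irreducible variety $R$. If $\phi^*H_x$ is singular at $y$, then $H_x$
contains the tangent space of the corresponding $R$ at $\phi(y)$, and so $x\in R^{\vee}$.

If $R$ is a surface then $R^{\vee}=T^{\vee}$. If $R$ is a point then $R^{\vee}$ is a plane. If $R$ is a curve
then $R^{\vee}$ is covered by lines, and it is not a non-singular quadric since its dual is a curve. In no case
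does the irreducible variety $R^{\vee}$ contain $S$, so a general point of $S$ lies in none of them. \done

\begin{lemma}\label{paths}
Let $S$ be an admissible surface and let $T\ne S^{\vee}$ be an admissible surface in the dual space. Then
$S\cap\pi$ is irreducible for general $\pi\in T$, and for general $(x,z)\in S\times S$
$$P(x,z):=\{(\pi,y,\rho)\in T\times S\times T \ | \ x,y\in\pi \text{ and } y,z\in\rho\}$$
is an irreducible surface.
\end{lemma}

{\it Proof.}
Note that $S\ne T^{\vee}$. Lemma~\ref{bertini}, with $Y=T$, shows that $T_x:=T\cap H_x$ is irreducible for general
$x\in S$. Dually $S\cap\pi$ is irreducible for general $\pi\in T$. We shall use several times that the planes
containing a given curve form at most a pencil. For instance, if $T_x$ were a line for general $x\in S$ then $T$
would contain infinitely many lines. It would then be a non-singular quadric, which has no such section. So $T_x$
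is not a line.

Let $\pi\in T$ be general. Then $T_y$ is irreducible for all but finitely many $y\in S\cap\pi$. The set
$$Y_{\pi}=\{(y,\rho)\in(S\cap\pi)\times T \ | \ y\in\rho\}$$
is defined by one equation in an irreducible threefold, and its fibres over $S\cap\pi$ are the curves $T_y$. So
every component of $Y_{\pi}$ is a surface which dominates $S\cap\pi$. The general fibre is irreducible, and hence
so is $Y_{\pi}$. It maps onto $T$, so by Lemma~\ref{bertini}
$$Y_{\pi,z}=\{(y,\rho)\in Y_{\pi} \ | \ z\in\rho\}$$
is an irreducible curve for general $z\in S$.

By constructibility this holds for general $(\pi,z)\in T\times S$. Thus for general $z$ the planes $\pi\in T$
for which it fails lie on finitely many curves, and for general $x$ only finitely many of them belong to $T_x$.

Now $P(x,z)$ is defined by two equations in $T_x\times S\times T_z$, so its components have dimension at least
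two. Its fibre over $\pi\in T_x$ is $Y_{\pi,z}$. If this fibre had dimension two, then infinitely many planes
$\rho\in T_z$ would meet $\pi$ in a line of $S$. There are only finitely many lines of $S$ in $\pi$, so $T_z$
would contain a pencil of planes, whereas it is irreducible and not a line. Hence every component of $P(x,z)$ is
a surface which dominates $T_x$. The general fibre is irreducible, so there is only one component. \done

For a set $U$ of points and a set $W$ of planes of $PG(3,p)$, let $I(U,W)$ be the number of incident pairs in
$U\times W$.

\begin{lemma}\label{incidence}
Let $p$ be sufficiently large, let $S$ be a good surface and let $T\ne S^{\vee}$ be a good surface in the dual
space. If $U\subset S$ and $W\subset T$ are sets of rational points and rational planes, then
$$I(U,W)=|U||W|/p+O(p^{23/8}).$$
\end{lemma}

{\it Proof.}
Let $A$ be the real incidence matrix between the rational points of $S$ and the rational planes of $T$. Its row
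and column sums are $O(p)$. The entry $N(x,z)$ of $N=(AA^t)^2$ is the number of rational points of $P(x,z)$. By
Lemma~\ref{paths} it is $p^2+O(p^{3/2})$ for all but $O(p^3)$ pairs $(x,z)$.

Let $X_0$ be the set of rational points of $S$ which lie on no rational line of $S$. Only $O(p)$ points have been
removed, so $|X_0|=p^2+O(p^{3/2})$ and we may assume that $U\subseteq X_0$. We claim that $N(x,z)=O(p^2)$ for all
$x,z\in X_0$. There are $O(p^2)$ pairs $(\pi,\rho)$, and a pair which meets in a line not contained in $S$ leaves
$O(1)$ choices for $y$. Each of the $O(p)$ pairs with $\pi=\rho$ leaves $O(p)$ choices. A pair which meets in a
line of $S$ is determined by that line, since neither $x$ nor $z$ is on it, so these pairs contribute $O(p)$ in
all. This proves the claim, and it follows that
$$\sum_{x,z\in X_0}(N(x,z)-p^2)^2=O(p^7).$$

Put $v=1_U-(|U|/|X_0|)1_{X_0}$. The entries of $v$ sum to zero, so the Cauchy--Schwarz inequality gives
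$v^tNv=O(p^{7/2})\|v\|^2$, and then
$$\|A^tv\|^2\le\|v\|\,\|AA^tv\|=\|v\|\,(v^tNv)^{1/2}=O(p^{7/4})\|v\|^2.$$
Since $\|v\|$ and $\|1_W\|$ are $O(p)$,
$$I(U,W)-\frac{|U|}{|X_0|}I(X_0,W)=v^tA1_W=O(p^{23/8}).$$
Finally, all but $O(p)$ rational planes of $T$ meet $S$ in an absolutely irreducible curve, by
Lemma~\ref{paths}. Therefore $I(X_0,W)=p|W|+O(p^{5/2})$. \done

\begin{theorem}\label{main}
There is a constant $c>0$ with the following property. If $p$ is prime and $1\le m\le cp^{1/8}$, then a subset of
$PG(3,p)$ is an elliptic $m$-set if and only if it is the union of $m$ pairwise disjoint elliptic quadrics.
\end{theorem}

{\it Proof.}
Let $E_1$ and $E_2$ be elliptic quadrics. Counting $I(E_1,E_2^*)$ by points, using (\ref{point}), and by planes
gives $|E_1\cap E_2|=|E_1^*\cap E_2^*|$. So disjoint elliptic quadrics have no common rational tangent plane, and
a disjoint union of $m$ of them is an elliptic $m$-set.

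Conversely let $\M$ be an elliptic $m$-set and put $\varepsilon=mp^{-1/8}$, so that
$p^{-1/8}\le\varepsilon\le c$. By taking $c$ small we ensure that $\varepsilon$ is small and that $p$ is large.
Let $S_1,\ldots,S_r$ be the surfaces given by Lemma~\ref{cover} for $\M$, and let $T_1,\ldots,T_{r'}$ be those
given for $\M^*$.

Fix $S=S_i$ and put $U=\M\cap S$. Put $W=\M^*\cap S^{\vee}$ if $S^{\vee}$ is one of the $T_j$, and
$W=\emptyset$ otherwise. By (\ref{point}),
$$I(U,\M^*)-|U||\M^*|/p=-p|U|+O(mp^2).$$
We can partition $\M^*\setminus W$ into at most $251m$ sets, each contained in some $T_j\ne S^{\vee}$. Applying
Lemma~\ref{incidence} to each of them leaves
\begin{equation}\label{key}
I(U,W)+|U|(p^2-|W|)/p=O(\varepsilon p^3).
\end{equation}
Since $|U|\ge p^2/250$ the set $W$ is not empty, so $T:=S^{\vee}$ is one of the $T_j$. The first term of
(\ref{key}) is non-negative, and $|W|\le p^2+O(p^{3/2})$. Hence
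$$I(U,W)=O(\varepsilon p^3)\qquad\text{and}\qquad|W|=p^2+O(\varepsilon p^2).$$
The same argument in the dual space, starting from $T$, shows that $|U|=p^2+O(\varepsilon p^2)$. Let $X$ be the
set of all rational points of $S$ and $Y$ the set of all rational planes of $T$. We have proved that
\begin{equation}\label{few}
|X\setminus\M|=O(\varepsilon p^2)\qquad\text{and}\qquad I(X,Y)=O(\varepsilon p^3).
\end{equation}

Next we show that $S$ is a quadric. The mean of $|X\cap\pi|$ over the planes of $PG(3,p)$ is
$\mu=p+O(p^{1/2})$. A point lies on $p^2+p+1$ planes and two points lie on $p+1$, so
$\sum_{\pi}(|X\cap\pi|-\mu)^2\le p^2|X|$. Let $h$ be the function $\pi\mapsto|X\cap\pi|+p1_Y(\pi)$ minus its
mean. Then by (\ref{few})
$$\sum_{\pi}h(\pi)^2\le p^2|X|+2p\,(I(X,Y)-\mu|Y|)+p^2|Y|=O(\varepsilon p^4).$$
For a line $l$, let $n(l)$ be the number of points of $X$ on $l$ plus the number of planes of $Y$ through $l$.
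The mean of $n(l)$ is $\nu=(|X|+|Y|)/(p^2+1)=2+O(p^{-1/2})$, and $\sum_{\pi\supset l}h(\pi)=p(n(l)-\nu)$. A plane
contains $p^2+p+1$ lines and two planes share one, so
$$p^2\sum_l(n(l)-\nu)^2=(p^2+p)\sum_{\pi}h(\pi)^2=O(\varepsilon p^6).$$
Thus only $O(\varepsilon p^4)$ lines contain three or more points of $X$.

Suppose that $S$ has degree $s\ge3$. In characteristic zero, the monodromy group of the $s$ points in which a
general line meets an irreducible plane curve of degree $s$ is the full symmetric group \cite[p.\ 111]{ACGH}.
Apply this to a general plane section of $S$. It shows that the ordered triples of distinct collinear points of
$S$, whose line meets $S$ in exactly $s$ points, form an absolutely irreducible variety of dimension four. The
same is then true for large $p$, so this variety has $p^4+O(p^{7/2})$ rational points. Each line accounts for at
most $500^3$ of them, which is a contradiction when $c$ is small. So $s=2$, and since $S$ is good it is an
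elliptic quadric.

It remains to show that the quadrics lie entirely in $\M$ and are disjoint. Let $Q_i$ be a form defining $S_i$,
and let $E_i$ be the set of rational points of $S_i$. By Theorem~\ref{basic}
$$w=1_{\M}-1_{E_1}-\cdots-1_{E_r}$$
is a relation of degree $p-1$. Its support lies on a surface of degree $2r\le251m\le p/100$ and has at most $2r$
points on any line. The function $w\prod_{j\ne i}Q_j$ is a relation of degree at least $7p/8$, supported in
$E_i\setminus\M$. By (\ref{few}) this set has fewer than $p^2/250$ points, so by Lemma~\ref{dense} the relation is
zero. Thus $w$ is supported on the sets $E_i\cap E_j$ with $i\ne j$. These contain $O(m^2p)$ points altogether,
so Lemma~\ref{dense} now gives $w=0$. Since $r<p$, each point of $\M$ lies on exactly one $E_i$ and the other
points lie on none. Comparing sizes gives $r=m$. \done

We return to the alternating form, with $p$ odd. For an elliptic quadric $E$ define its {\em polar quadric}
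$$E^{\perp}=\{x \ | \ x^{\perp}\text{ is tangent to }E\}.$$
This is again an elliptic quadric, and $E^{\perp\perp}=E$. The planes through a totally isotropic line $l$ are
the planes $x^{\perp}$ with $x\in l$, so (\ref{line}) becomes
\begin{equation}\label{pair}
|E\cap l|+|E^{\perp}\cap l|=2.
\end{equation}
In particular $E^{\perp}\ne E$, since $W(p)$ has no $1$-ovoid \cite[3.4.1]{PT84}.

\begin{theorem}\label{movoids}
There is a constant $c>0$ such that, for $p$ prime and $1\le m\le cp^{1/8}$, the quadrangle $W(p)$ has an
$m$-ovoid if and only if $m$ is even. Its $m$-ovoids are then precisely the disjoint unions
$$E_1\cup E_1^{\perp}\cup\cdots\cup E_{m/2}\cup E_{m/2}^{\perp}$$
of elliptic quadrics and their polar quadrics.
\end{theorem}

{\it Proof.}
Such a union is an $m$-ovoid by (\ref{pair}), and $m$-ovoids exist for all even $m\le p-1$ by
\cite[Corollary 5.2]{BLP09}.

Let $\M$ be any $m$-ovoid. By Theorem~\ref{main} it is a disjoint union of elliptic quadrics $E_1,\ldots,E_m$,
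and $\M^*$ consists of their tangent planes. But $\M^*=\{x^{\perp} \ | \ x\in\M\}$, so each $E_i^{\perp}$ is
contained in $\M$. Two distinct elliptic quadrics share at most $4(p+1)$ points and $4m(p+1)<p^2+1$, so
$E_i^{\perp}$ is one of the $E_j$. Hence $E\mapsto E^{\perp}$ is an involution without fixed points on these $m$
quadrics. \done

The pairs which can occur are easy to describe. An elliptic quadric $E$ has an equation $(x,Lx)=0$, where $L$
is a linear map of $V$ such that $(x,Ly)$ is symmetric and $\det L$ is a non-square. Then $E^{\perp}=L(E)$ has
equation $(x,L^{-1}x)=0$. The characteristic polynomial of $L$ is $f(t^2)$, where $f$ is a quadratic with
constant term $\det L$. If $f$ has its roots in $GF(p)$ then one of them is a square, and a corresponding
eigenvector of $L$ lies on both $E$ and $E^{\perp}$. Otherwise the roots of $f$ are non-squares in $GF(p^2)$, so
$f(t^2)$ is irreducible. A point $x$ on both quadrics would then be orthogonal to $L^{-1}x$, $x$, $Lx$ and
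$L^2x$, which span $V$. So $E$ and $E^{\perp}$ are disjoint exactly when $L$ generates a field of order $p^4$.
For large $p$ this lists all the $2$-ovoids of $W(p)$.

Taking complements, Theorem~\ref{movoids} also excludes the odd $m$ with $p+1-cp^{1/8}\le m\le p$. Some
restriction on $m$ is necessary, since $(p+1)/2$ occurs and is odd for $p\equiv1\pmod4$. The Tits ovoids
\cite{Tits62} show that Theorem~\ref{main} does not extend to all prime powers, even for $m=1$. We have not
computed $c$, and the exponent $1/8$ comes only from the error term in Lemma~\ref{incidence}. The question of
Bamberg, Law and Penttila remains open for the other odd values of $m$ when $p\equiv1\pmod4$, and for the proper
prime powers $q\equiv1\pmod4$ larger than $9$.

\end{document}
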